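\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Bohr}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Small prime factors and cyclotomic heights]{A few small prime factors force a doubly exponential cyclotomic height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The height $A(n)$ of the cyclotomic polynomial $\Phi_n$ is the maximum of the absolute values of its coefficients. Let $n$ be a product of $k$ distinct odd primes. In 2004, Konyagin, Maier and Wirsing obtained a lower bound of the rough shape $2^{k/2}$ for $\log A(n)$, under a hypothesis which makes all $k$ primes small. We show that it suffices for about $\log k$ of them to be small. The other primes may be arbitrarily large and may lie in arbitrary residue classes.
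\par In particular, there is a product $M_k$ of $O(\log k)$ primes such that $A(M_kn)$ is at least doubly exponential in $k$ for every such $n$. Whether the factor $M_k$ can be omitted remains open.
\end{abstract}

\maketitle

\section{Introduction}
Write the $n^{th}$ cyclotomic polynomial as
\begin{equation}\label{product}
\Phi_n(x)=\prod_{d\mid n}(x^d-1)^{\mu(n/d)}=\sum_{b=0}^{\varphi(n)}a_n(b)x^b,
\end{equation}
and let $A(n)=\max_b|a_n(b)|$ be its \emph{height}. The height depends only on the set of odd primes dividing $n$. We therefore take
$$n=p_1p_2\cdots p_k,\qquad 3\le p_1<p_2<\dots<p_k\ \text{ primes},$$
and call $k$ the \emph{order} of $n$. If $A(n)=1$, then $\Phi_n$ is said to be \emph{flat}. This is always so for $k\le2$.

Much is known about how large the height can be in a given order. For $k=3$, Juran et al.\ \cite{JMRSV}, completing work of Zhao and Zhang, proved the Corrected Beiter Conjecture $A(n)\le 2p_1/3$. By Gallot and Moree \cite{GM} the constant is optimal. In 1984, Bateman, Pomerance and Vaughan \cite{BPV} showed that $A(n)\le\prod_{i\le k-2}p_i^{2^{k-i-1}-1}$ in every order, and in 2016 Bzd\k{e}ga \cite{Bz} showed that this bound is attained up to a factor depending on $k$.

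Far less is known about how large the height \emph{must} be. Congruences between the prime factors can make it collapse. Kaplan \cite{K1} proved that $\Phi_{pqr}$ is flat if $r\equiv\pm1\pmod{pq}$, and in \cite{K2} he found infinitely many flat polynomials of order four. Elder \cite{Elder} proved that the natural continuation of this construction to order five is never flat. The published results do not exclude flat polynomials of arbitrarily large order, but we expect the following to be true.

\begin{conjecture}
There is a constant $c>1$ such that $\log A(n)\ge c^k$ for every $n$ of sufficiently large order $k$.
\end{conjecture}

The closest earlier result is the next one. Maier \cite{Maier} had proved it for almost all of the integers in question.

\begin{theorem}[Konyagin, Maier and Wirsing \cite{KMW}, 2004]\label{kmw}
Let $C>2/\log2$ and $\eps>0$. If $n$ is sufficiently large and $k\ge C\log\log n$, then
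$$\log A(n)\ge(\log n)^{(C\log2)/2-\eps}.$$
\end{theorem}

The hypothesis here says that $\log n$ is somewhat smaller than $2^{k/2}$, so it restricts every prime factor of $n$. The restriction comes from the inequality
\begin{equation}\label{erdos}
A(n)\ge\frac1n\max_{|z|=1}|\Phi_n(z)|,
\end{equation}
which has been the main source of lower bounds since Erd\H{o}s \cite{Erdos}; see Sanna's survey \cite[\S5.1]{Sanna}. A single large prime factor makes the loss of $n$ in \eqref{erdos} exceed any gain that depends on $k$ alone.

We do not prove the conjecture in full. We prove it under a condition which involves only the first $O(\log k)$ prime factors. Put
$$V(n)=\prod_{p\mid n}\Big(2-\frac2p\Big)=2^k\,\frac{\varphi(n)}n,$$
so that $V(n)\gg 2^k/\log k$ for $k\ge2$ by Mertens' theorem. Let $\dim n$ be the largest size of a set of divisors of $n$ whose subset sums are all distinct.

\begin{theorem}\label{main}
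There is an absolute constant $\delta>0$ with the following property. Let $n$ have order $k\ge2$, and suppose that
\begin{equation}\label{hyp}
\max\{k,\ \log p_j\}\le2^{\delta j}
\end{equation}
for at least one index $j\le k$. Then
$$\log A(n)\ge\max\Big\{\frac12\sqrt{V(n)},\ \dim n\Big\}.$$
\end{theorem}

For instance, \eqref{hyp} holds if $n$ has at least $\delta^{-1}\log_2k$ prime factors below $\mathrm e^k$. Nothing is asked of $p_{j+1},\dots,p_k$. Thus no choice of sizes or congruences for these primes can keep the height from being doubly exponential in their number. One consequence is that the conjecture holds for every $n$ after multiplication by a small integer depending only on the order.

\begin{corollary}\label{multiple}
There is an absolute constant $C$ such that, if $M_k$ denotes the product of the first $\lceil C\log k\rceil$ odd primes, then
$$\log A(M_kn)\ge\frac12\sqrt{V(n)}$$
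for every $n$ of order $k\ge2$.
\end{corollary}
\begin{proof}
Let $j=\lceil C\log k\rceil$ and $n'=\operatorname{lcm}(M_k,n)$. The order of $n'$ is at most $k+j$, and its $j^{th}$ prime factor is at most $2^{j+1}$. So $n'$ satisfies \eqref{hyp} if $C$ is large enough. Finally, $A(M_kn)=A(n')$ and $V(n')\ge V(n)$.
\end{proof}

\begin{corollary}
There is an absolute constant $C$ such that $\log A(n)\ge\frac12\sqrt{V(n)}$ whenever $k\ge C$ and $n/\varphi(n)\ge C\log\log k$.
\end{corollary}
\begin{proof}
Let $j$ be the number of prime factors of $n$ not exceeding $k$. By Mertens' theorem they contribute a factor $O(\log(j+2))$ to $n/\varphi(n)$. The others contribute at most $(1+1/k)^k<3$. For large $C$ it follows that $j\ge(\log k)^2$, and hence that \eqref{hyp} holds.
\end{proof}

In Kaplan's constructions the next prime is chosen in a suitable residue class modulo the product of its predecessors. For primes that grow this fast, the exponent $k/2$ improves to nearly $k$ when $j=O(\log k)$.

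\begin{corollary}
Suppose that \eqref{hyp} holds and that $p_{i+1}>p_1\cdots p_i$ for $j\le i<k$. Then $\log A(n)\ge2^{k-j}$.
\end{corollary}
\begin{proof}
Put $L_i=p_{j+1}\cdots p_i$. Since $p_{i+1}>3^i$ for $i\ge j$, the sum of the divisors of $L_i$ is at most $\mathrm e^{1/2}L_i<p_{i+1}$. By induction on $i$, the divisors of $L_i$ have distinct subset sums. Hence $\dim n\ge2^{k-j}$.
\end{proof}

In Section \ref{improve} we also extend Theorem \ref{kmw} to primes of any size lying in a not too long interval.

\subsection{On the method}
We replace the factor $1/n$ in \eqref{erdos} by the measure of a Bohr set, namely the set of $t$ for which $dt$ is close to an integer for every $d\mid n$. This measure depends on the additive relations among the divisors of $n$, about which we know nothing. We therefore do not estimate it in terms of $k$. We show that if it is small, then $|\Phi_n|$ is correspondingly large somewhere.

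Write $n=mL$ with $m=p_1\cdots p_j$. Then $\Phi_n(x)$ is a product of the blocks $\Phi_m(x^d)^{\pm1}$ with $d\mid L$. Let $r$ be the largest number of blocks that can be moved independently by rotating $x$. Up to powers of $k$ and $\log m$, the Bohr set costs $r$ on the logarithmic scale. Each of the $r$ blocks, on the other hand, can be made to contribute a fixed power of $2^j$ to $\log|\Phi_n|$. So the gain exceeds the cost whatever $r$ is.

Several tools are borrowed. The counting argument in Lemma \ref{entropy} is that of Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}. Lemma \ref{gain} is modelled on the Riesz product proof of Sidon's inequality, and on the use of derivative bounds for polynomials by Nisan and Szegedy \cite{NS}. Sum-product estimates for multiplicative cubes, such as Lemma \ref{energy}, have been studied by Shkredov \cite{Sh}. The idea of using moments of $\log|\Phi_n|$ is taken from \cite{Maier,KMW}.

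\section{Preliminaries}
Let $\T=\mathbb R/\mathbb Z$ and $e(t)=\mathrm e^{2\pi\mathrm it}$, and let $\|t\|$ be the distance from $t$ to the nearest integer. Integrals are over $\T$. We write $|U|$ for the measure of $U\subseteq\T$, and $\|v\|_A=\sum_b|\widehat v(b)|$. All implied constants are absolute. We often use that $\varphi(d)/d\ge1/(k+1)$ for $d\mid n$.

\begin{definition}
Put $\ell(t)=\log|1-e(t)|$ and
$$u_n(t)=\log|\Phi_n(e(t))|=\sum_{d\mid n}\mu(n/d)\,\ell(dt).$$
For $\tau\in\T$ put $\Delta_\tau v(t)=\frac12\big(v(t+\tau)+v(t-\tau)\big)-v(t)$. Thus $\Delta_\tau$ multiplies $\widehat v(b)$ by $\cos(2\pi b\tau)-1$.
\end{definition}

\begin{lemma}\label{fourier}
The function $u_n$ has mean zero, and the following hold.
\begin{enumerate}
\item[a)] $|\widehat u_n(b)|=\varphi(\gcd(n,b))/(2|b|)$ for $b\ne0$.
\item[b)] $\widehat u_n(db)=\frac{\varphi(d)}d\,\widehat u_{n/d}(b)$ for $d\mid n$.
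\item[c)] $\int u_n(t)u_n(t+\frac12)\,dt=-\frac{\pi^2}{24}V(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $\ell(t)=-\sum_{b\ge1}\cos(2\pi bt)/b$ we get $\widehat u_n(0)=0$ and $\widehat u_n(b)=-c_n(b)/(2|b|)$. Here $c_n(b)=\sum_{d\mid\gcd(n,b)}\mu(n/d)d$ is the Ramanujan sum. It is a product over the primes $p\mid n$, the factor being $p-1$ if $p\mid b$ and $-1$ otherwise. This gives a) and b).

The integral in c) equals $\frac12\sum_{b\ge1}(-1)^bc_n(b)^2/b^2$. The Euler product gives $\sum_{b\ge1}c_n(b)^2/b^2=\zeta(2)V(n)$. As $n$ is odd, the even $b$ account for one quarter of this sum.
\end{proof}

\begin{definition}
A point $t\in\T$ is \emph{$X$-generic for $n$} if $\|dt\|\ge1/X$ for all $d\mid n$. The \emph{Bohr set} of $n$ of radius $\eps$ is
$$\Bohr(n,\eps)=\{t\in\T:\ \|dt\|\le\eps\text{ for all }d\mid n\}.$$
\end{definition}

The next lemma is our substitute for \eqref{erdos}.

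\begin{lemma}\label{local}
If $t_0$ is $X$-generic for $n$ and $\eps=1/(20\cdot2^kX)$, then
$$A(n)\ge\tfrac12\,|\Bohr(n,\eps)|\cdot|\Phi_n(e(t_0))|.$$
\end{lemma}
\begin{proof}
Let $U=\Bohr(n,\eps)$ and $W=|U|^{-1}1_U*1_U$. Then $W\ge0$, $\int W=|U|$, and $W$ vanishes outside $\Bohr(n,2\eps)$. Since $U=-U$, the Fourier coefficients of $W$ are non-negative, and by Parseval's identity their sum is $1$. Hence
$$\Big|\int\Phi_n(e(t_0+\tau))W(\tau)\,d\tau\Big|\le A(n).$$
Let $\tau\in\Bohr(n,2\eps)$ and $d\mid n$. Then $|e(d\tau)-1|\le4\pi\eps$ and $|e(dt_0)-1|\ge4/X$. So passing from $t_0$ to $t_0+\tau$ multiplies each of the $2^k$ binomials in \eqref{product} by a number within $\pi/(20\cdot2^k)$ of $1$. It follows that $\Phi_n(e(t_0+\tau))/\Phi_n(e(t_0))=\mathrm e^w$ with $|w|\le\pi/10$. This quotient has real part at least $\frac12$, and the lemma follows.
\end{proof}

\begin{lemma}\label{bernstein}
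Let $P$ be a polynomial with $|P|\le W$ on the closed unit disc, where $W\ge2$, and with $|P|\le X$ on $[-\frac12,\frac12]$. Then $|P'(0)|\le2\lceil\log_2W\rceil(X+1)$.
\end{lemma}
\begin{proof}
Let $D=\lceil\log_2W\rceil$. The coefficients of $P$ are at most $W$ in absolute value. So deleting the terms of degree above $D$ changes $P$ by at most $1$ on $[-\frac12,\frac12]$. Now rescale and apply Bernstein's inequality $|R'(0)|\le D\max_{[-1,1]}|R|$, valid for polynomials $R$ of degree at most $D$.
\end{proof}

For a finite set $\mathcal A$ of positive integers, let $E(\mathcal A)$ be the number of solutions of $a_1+a_2=a_3+a_4$ in $\mathcal A$. We need two results from additive combinatorics.

\begin{theorem}[Balog, Szemer\'edi and Gowers, see {\cite[\S2.5]{TV}}]\label{bsg}
There is an absolute constant $C$ such that, if $E(\mathcal A)\ge(\#\mathcal A)^3/X$ with $X\ge1$, then some $\mathcal A'\subseteq\mathcal A$ satisfies $\#\mathcal A'\gg X^{-C}\#\mathcal A$ and $\#(\mathcal A'+\mathcal A')\ll X^C\#\mathcal A'$.
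\end{theorem}

\begin{theorem}[Solymosi \cite{So}, 2009]\label{soly}
Every non-empty finite set $\mathcal A$ of positive reals satisfies
$$\#(\mathcal A\cdot\mathcal A)\,\big(\#(\mathcal A+\mathcal A)\big)^2\gg\frac{(\#\mathcal A)^4}{\log(2\#\mathcal A)}.$$
\end{theorem}

\begin{lemma}\label{energy}
There is an absolute constant $0<\kappa<1$ such that every $m$ of order $j\ge1$ satisfies
$$\|u_m\|_4\ll j\,2^{(3-\kappa)j/4}.$$
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of divisors of $m$, and write $E(\mathcal A)=8^j/X$. We have $\#(\mathcal A\cdot\mathcal A)=3^j$. Applying Theorem \ref{soly} to the subset given by Theorem \ref{bsg}, we find $3^jX^{4C}\gg4^j/j$. Hence $X\gg2^{\kappa j}$ for some absolute $\kappa\in(0,1)$. Thus $S(t)=\sum_{d\mid m}\mu(m/d)e(dt)$ satisfies $\|S\|_4^4\le E(\mathcal A)\ll2^{(3-\kappa)j}$.

By the Hausdorff--Young inequality, the terms with $b>16^j$ in the Fourier series of $\ell$ have a sum of $L^4$ norm $O(2^{-j})$. So $u_m(t)$ differs from $-\sum_{b\le16^j}\operatorname{Re}S(bt)/b$ by $O(1)$ in $L^4$. The triangle inequality finishes the proof.
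\end{proof}

We deduce that every non-zero rotation has a multiple of controlled size which changes $u_m$ considerably.

\begin{lemma}\label{seed}
Let $m$ have order $j\ge1$, and let $\sigma\in\T$ be non-zero. Then there are a positive integer $a\le8m/\|\sigma\|$ and a real trigonometric polynomial $h$ of degree less than $m^2$, with $|h|\le1$, such that
$$\int h\,\Delta_{a\sigma}u_m\ge c\,j^{-5}2^{\kappa j/2}-O(1).$$
Here $c>0$ is absolute.
\end{lemma}
\begin{proof}
Choose a positive integer $a_0\le1/\|\sigma\|$ such that $\sigma_0=a_0\sigma$ has $\|\sigma_0\|\ge\frac14$. For $d\mid m$ we can write $1=xd+y(m/d)$ with integers $|x|,|y|\le m$. So one of $\|d\sigma_0\|$ and $\|(m/d)\sigma_0\|$ is at least $1/(8m)$. Hence $\|d\sigma_0\|\ge1/(8m)$ for at least half of the divisors $d$.

For each such $d$, the mean of $\cos(2\pi a_1d\sigma_0)$ over $1\le a_1\le8m$ is at most $\frac12$. So the mean of $(1-\cos(2\pi a_1d\sigma_0))^2$ is at least $\frac14$. Therefore some $a=a_0a_1$ satisfies
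$$\sum_{d\mid m}\big(1-\cos(2\pi ad\sigma)\big)^2\ge2^j/8.$$
Put $w=\Delta_{a\sigma}u_m$. Keeping only the frequencies $d\mid m$, we get $\|w\|_2\gg2^{j/2}/j$ from Lemma \ref{fourier}\,a). Also $\|w\|_4\le2\|u_m\|_4$. By H\"older's inequality and Lemma \ref{energy},
$$\|w\|_1\ge\|w\|_2^3/\|w\|_4^2\gg j^{-5}2^{\kappa j/2}.$$
Let $F$ be the Fej\'er kernel with $\widehat F(b)=\max\{0,1-|b|/m^2\}$, and take $h=F*\operatorname{sgn}w$. Then $\int hw\ge\|w\|_1-\|w-F*w\|_2$. By Lemma \ref{fourier}\,a) again,
\[\|w-F*w\|_2^2\ll\sum_{b\ge1}\min\Big\{1,\frac b{m^2}\Big\}^2\frac{m^2}{b^2}\ll1.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}
We take $\delta\le\kappa/50$. No implied constant will depend on $\delta$. Since \eqref{hyp} gives $2\le k\le2^{\delta k}$, we can make $k$ exceed any absolute constant by decreasing $\delta$. So we assume throughout that $k$ is large. The notation of this section is collected below.

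\vskip.3cm
\centerline{\bf Glossary}
\begin{center}
\begin{tabular}{r c l}
$m,\ L$ & & $p_1\cdots p_j$ and $n/m$\\
$N,\ K$ & & $2^k$ and $\exp(k^3)$\\
$H,\ Q$ & & $m^2$ and $H^{10k}$\\
$Y$ & & $2^{\delta j}$\\
generic & & generic for $n$, unless stated otherwise\\
$B$ & & Definition \ref{defB}\\
dual system, $r$ & & Definition \ref{dual}\\
\end{tabular}
\end{center}
\vskip.3cm

By \eqref{hyp} and the choice of $\delta$,
\begin{equation}\label{sizes}
j\le k\le Y,\qquad\log m\le Y^2,\qquad2^{\kappa j/2}\ge Y^{25}.
\end{equation}

\subsection{Values at generic points}
The two lemmas of this subsection need only that $k$ is large.

\begin{definition}\label{defB}
Let $B$ be the larger of $1$ and the maximum of $u_n$ on the $K^3$-generic points.
\end{definition}

These points form a compact set, which contains $\frac12$ and on which $u_n$ is continuous. Clearly $B\le3k^3N$.

\begin{lemma}\label{large}
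We have $B^2\ge\frac{\pi^2}{24}V(n)-1$. In particular, $B=u_n(t_0)$ for some $K^3$-generic point $t_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{fourier},
$$\int\big(B-u_n(t)\big)\big(B-u_n(t+\tfrac12)\big)\,dt=B^2-\frac{\pi^2}{24}V(n).$$
The integrand is non-negative if both $t$ and $t+\frac12$ are $K^3$-generic. The other $t$ form a set of measure at most $4N/K^3$. By H\"older's inequality, their contribution is in absolute value at most
$$\|B-u_n\|_4^2\,(4N/K^3)^{1/2}\ll k^6N^{5/2}K^{-3/2},$$
which is less than $1$. The last assertion follows since $B>1$.
\end{proof}

An upper bound for $u_n$ at generic points implies a lower bound there.

\begin{lemma}\label{twosided}
If $t$ is $K$-generic, then $|u_n(t)|\ll k^3B$.
\end{lemma}
\begin{proof}
We first show that if $d\mid n$ and $x$ is $K$-generic for $d$, then
\begin{equation}\label{divisor}
u_d(x)\le(k+1)(B+1).
\end{equation}
Put $q=n/d$, and choose $\theta$ uniformly at random among the $q$ solutions of $q\theta=x$ in $\T$. Every divisor of $n$ is uniquely of the form $fq/b$ with $f\mid d$ and $b\mid q$. Since $\gcd(f,b)=1$, the point $y=(fq/b)\theta$ is uniformly distributed on the $b$ solutions of $by=fx$. The sum of $\ell$ over these solutions is $\ell(fx)$. Therefore
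\begin{equation}\label{average}
\E\,u_n(\theta)=\sum_{f\mid d}\sum_{b\mid q}\mu(d/f)\frac{\mu(b)}b\,\ell(fx)=\frac{\varphi(q)}q\,u_d(x).
\end{equation}
The possible values of $y$ are spaced $1/b$ apart and satisfy $\|y\|\ge1/(bK)$. It follows that
$$\E\,\ell(y)^2\ll1+b^{-1}\log^2(bK)\ll\log^2K.$$
The probability that $\|y\|<K^{-3}$ is zero if $b\le K^2$, and otherwise it is at most $2K^{-3}+1/b\le2K^{-2}$. So $\theta$ fails to be $K^3$-generic with probability at most $2N/K^2$. By the Cauchy--Schwarz inequality, this event contributes $O(N^{3/2}K^{-1}\log K)$ to \eqref{average}. Thus $\E\,u_n(\theta)\le B+1$, and \eqref{divisor} follows.

Now put $n_i=p_1\cdots p_i$. Telescoping the identities $u_{n_{i+1}}(x)=u_{n_i}(p_{i+1}x)-u_{n_i}(x)$, we obtain
$$u_n(t)=\ell(nt)-\sum_{i=0}^{k-1}u_{n_i}\Big(\frac n{n_{i+1}}\,t\Big).$$
If $t$ is $K$-generic, then $\ell(nt)\ge-k^3$, and $(n/n_{i+1})t$ is $K$-generic for $n_i$. By \eqref{divisor} we get $-k^3-k(k+1)(B+1)\le u_n(t)\le B$.
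\end{proof}

\subsection{A small Bohr set yields many independent blocks}

\begin{definition}\label{dual}
A \emph{dual system} of size $s$ consists of divisors $d_1,\dots,d_s$ of $L$ and points $\tau_1,\dots,\tau_s\in\T$ such that
$$\|d_i\tau_i\|\ge\frac1{10}\quad\text{for all }i,\qquad\|d_i\tau_l\|\le\frac1Q\quad\text{for all }i\ne l.$$
Let $r$ be the largest size of a dual system.
\end{definition}

The $d_i$ are necessarily distinct, so $1\le r\le N$.

\begin{lemma}\label{entropy}
Let $\eps=1/(20NK^3)$. Then $\log\big(1/|\Bohr(n,\eps)|\big)\ll Y^9r$.
\end{lemma}
\begin{proof}
Call a finite set $\mathcal F\subset\T$ \emph{separated} if for any two distinct $\tau,\tau'\in\mathcal F$ there is $d\mid L$ with $\|d(\tau-\tau')\|>\frac18$. We first bound the size of such a set.

Cut $\T$ into $Q$ half-open arcs of equal length. A \emph{test} is a triple $(d,I,I')$, where $d\mid L$ and $I,I'$ are two of these arcs at distance at least $\frac1{10}$. There are at most $T=NQ^2$ tests. If $\tau\ne\tau'$ lie in a separated set, then some test has $d\tau\in I$ and $d\tau'\in I'$.

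Consider a set of tests with distinct divisors. We say that $\mathcal F$ \emph{shatters} it if, however one of the two arcs is selected from each test, some $\tau\in\mathcal F$ has $d\tau$ in the selected arc for every one of the tests.

We claim that a separated set $\mathcal F$ with $\#\mathcal F\ge(3T)^s$ shatters at least $2^s$ sets of tests. For $s=0$ it shatters the empty set. For $s\ge1$, form at least $\#\mathcal F/3$ disjoint ordered pairs in $\mathcal F$. Some test $(d,I,I')$ serves for at least $(3T)^{s-1}$ of them. By induction, each of
$$\mathcal F_0=\{\tau\in\mathcal F:d\tau\in I\},\qquad\mathcal F_1=\{\tau\in\mathcal F:d\tau\in I'\}$$
shatters at least $2^{s-1}$ sets, and none of these sets involves $d$. A set shattered by $\mathcal F_0$ or $\mathcal F_1$ is shattered by $\mathcal F$. If it is shattered by both, then $\mathcal F$ also shatters the set obtained by adjoining $(d,I,I')$. This proves the claim.

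A shattered set of tests $(d_i,I_i,I_i')$ gives a dual system of the same size. Indeed, let $\theta_0$ realize the selection of all the $I_l$, let $\theta_i$ realize the selection in which only $I_i$ is replaced by $I_i'$, and take $\tau_i=\theta_i-\theta_0$. So shattered sets have at most $r$ elements, and there are at most $(T+1)^r$ of them. By the claim and \eqref{sizes}, every separated set satisfies
\begin{equation}\label{packing}
\log\#\mathcal F\ll r\log^2T\ll r(k\log m)^2\le Y^6r.
\end{equation}

Now let $\mathcal F$ be a maximal separated set. The translates of $\Bohr(L,\frac18)$ by $\mathcal F$ cover $\T$. So $\T$ can be partitioned into at most $\#\mathcal F$ measurable cells, such that two points of the same cell differ by an element of $\Bohr(L,\frac14)$.

Let $J$ be the least integer with $2^{-J}\le\eps/m$; then $J\ll Y^3$. Classify the points $t$ according to the cells containing $t,2t,\dots,2^Jt$. Some class has measure at least $(\#\mathcal F)^{-J-1}$. A difference $\tau$ of two of its points satisfies $\|2^id\tau\|\le\frac14$ for all $d\mid L$ and $0\le i\le J$. Since $\|2x\|=2\|x\|$ whenever $\|x\|\le\frac14$, this forces $\|d\tau\|\le2^{-J}$. Hence $\tau\in\Bohr(L,\eps/m)\subseteq\Bohr(n,\eps)$. Thus $|\Bohr(n,\eps)|\ge(\#\mathcal F)^{-J-1}$, and \eqref{packing} completes the proof.
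\end{proof}

\subsection{Many independent blocks yield a large value}
We begin with the contribution of a single block. The blocks belonging to multiples of its divisor could interfere with it. The choice of $g$ below prevents this.

\begin{lemma}\label{block}
Let $d\mid L$ and $\|d\tau\|\ge\frac1{10}$. Then there are positive integers $g\le H^k$ and $a\le80mH^{3k}$, and a real trigonometric polynomial $h$ of degree less than $H$ with $|h|\le1$, such that
$$\int h(dgt)\,\Delta_{a\tau}u_n(t)\,dt\gg Y^{19}.$$
\end{lemma}
\begin{proof}
Let $\omega(g)$ denote the number of prime factors of $g$. Among the divisors $g$ of $L/d$ all of whose prime factors are less than $H$, choose one maximizing $H^{3\omega(g)}\|dg\tau\|$. Put $D=dg$ and $\sigma=D\tau$. Comparing $g$ with $1$ and with $fg$, we find that $\|\sigma\|\ge H^{-3k}/10$ and that
\begin{equation}\label{maximal}
\|f\sigma\|\le H^{-3}\|\sigma\|\qquad\text{if }f\mid L/D\text{ and }1<f<H.
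\end{equation}
Let $a$ and $h$ be given by Lemma \ref{seed} for this $\sigma$. The stated bounds on $g$ and $a$ then hold. By Parseval's identity and Lemma \ref{fourier}\,b),
\begin{equation}\label{descend}
\int h(Dt)\,\Delta_{a\tau}u_n(t)\,dt=\frac{\varphi(D)}D\int h\,\Delta_{a\sigma}u_{n/D}.
\end{equation}
In the last integral we substitute
$$u_{n/D}(t)=\sum_{f\mid L/D}\mu\Big(\frac L{Df}\Big)u_m(ft).$$
The terms with $f\ge H$ contribute nothing, since $u_m$ has mean zero and $h$ has degree less than $H$. If $1<f<H$, then $\|fa\sigma\|\le8mH^{-3}\le8H^{-2}$ by \eqref{maximal}. As $|\widehat h|\le1$ and $|\widehat u_m|\le1$, such a term contributes in absolute value at most
$$\sum_{0<|b|<H}\big(1-\cos(2\pi bfa\sigma)\big)\ll H^3\|fa\sigma\|^2\ll H^{-1}.$$
So the terms with $f>1$ contribute $O(1)$ in total.

After replacing $h$ by $\mu(L/D)h$, the term $f=1$ contributes at least $cY^{20}-O(1)$, by Lemma \ref{seed} and \eqref{sizes}. Since $\varphi(D)/D\gg1/Y$, the lemma follows from \eqref{descend}.
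\end{proof}

Next we add up these contributions over a dual system. A rotation also moves the blocks outside the system, in a way we cannot control. Lemma \ref{bernstein} shows that this costs only a factor $O(k)$.

\begin{lemma}\label{gain}
We have $r\ll Y^{-15}B$.
\end{lemma}
\begin{proof}
Take a dual system of size $r$, and let $g_i,a_i,h_i$ be given by Lemma \ref{block} for the pair $d_i,\tau_i$. Put
$$\theta_i=a_i\tau_i,\qquad s_i(t)=h_i(d_ig_it).$$
Then $|s_i|\le1$ and $\int s_i\,\Delta_{\theta_i}u_n\gg Y^{19}$. For $l\ne i$ we have $\|d_ig_i\theta_l\|\le80mH^{4k}/Q$, and $|h_i'|\le2\pi H$ by Bernstein's inequality. Hence, for all $t$ and all $\xi_l\in\{-1,0,1\}$,
\begin{equation}\label{invariant}
\Big|s_i\Big(t-\sum_{l\ne i}\xi_l\theta_l\Big)-s_i(t)\Big|\le160\pi NH^{2-6k}\le\frac1N.
\end{equation}

\noindent\textbf{Step 1: a family of measures.}
For complex $z$ define the weights
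$$w_i(0;t,z)=\frac{1-zs_i(t)}2,\qquad w_i(\pm1;t,z)=\frac{1+zs_i(t)}4.$$
For a continuous function $v$ with $\|v\|_A<\infty$, define the polynomial
$$P_v(z)=\int\sum_{\xi\in\{-1,0,1\}^r}v\Big(t+\sum_{i=1}^r\xi_i\theta_i\Big)\prod_{i=1}^rw_i(\xi_i;t,z)\,dt.$$
For real $z\in[-1,1]$, this is the mean of $v$ under a probability measure $\nu_z$ on $\T$. Moreover $\nu_0$ is Lebesgue measure.

If $v(t)=e(bt)$ and $\gamma_i=\cos(2\pi b\theta_i)$, then
$$P_v(z)=\int e(bt)\prod_{i=1}^r\Big(\frac{1+\gamma_i}2-zs_i(t)\frac{1-\gamma_i}2\Big)dt.$$
For $|z|\le1$ each factor has modulus at most $1$. By linearity, every $v$ satisfies
\begin{equation}\label{disc}
|P_v(z)|\le\|v\|_A\qquad(|z|\le1).
\end{equation}

\noindent\textbf{Step 2: the measures are concentrated on generic points.}
Let $\beta(t)=\max\{0,2-K\|t\|\}$ and $\psi(t)=\sum_{d\mid n}\beta(dt)$. Then $\psi\ge0$, and $\psi\ge1$ at every point that is not $K$-generic. Also $\int\psi=4N/K$. The Fourier coefficients of $\beta$ are non-negative, so $\|\psi\|_A\le N\beta(0)=2N$.

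If $|z|\le1/N$, then each product of weights is in modulus at most $(1+1/N)^r\le3$ times its value at $z=0$. So $|P_\psi(z)|\le12N/K$ there. Now use \eqref{disc} and Hadamard's three circles theorem with the radii $2^{-k}$, $\frac12$ and $1$. For real $|z|\le\frac12$ we obtain
\begin{equation}\label{nongeneric}
\nu_z\{t:\ t\text{ is not $K$-generic}\}\le P_\psi(z)\le2N(6/K)^{1/k}\le4N\mathrm e^{-k^2}.
\end{equation}

\noindent\textbf{Step 3: an upper bound for the derivative.}
From now on let $\rho=1-K^{-2}$ and
$$v(t)=\sum_{d\mid n}\mu(n/d)\log|1-\rho\,e(dt)|.$$
We have $\log|1-\rho e(t)|=-\sum_{b\ge1}\rho^b\cos(2\pi bt)/b$ and $\sum_{b\ge1}(1-\rho^b)^2/b^2\ll1-\rho$. Hence
\begin{equation}\label{smooth}
\|v\|_A\le2k^3N,\qquad\|v\|_2\ll N,\qquad\|v-u_n\|_2\ll N/K.
\end{equation}
At a $K$-generic point $|1-e(dt)|\ge4/K$ for all $d\mid n$, so that $v(t)=u_n(t)+O(N/K)$. By Lemma \ref{twosided} we have $|v(t)|\ll k^3B$ there. At all other points $|v(t)|\le2k^3N$. In view of \eqref{nongeneric}, it follows that $|P_v|\ll k^3B$ on $[-\frac12,\frac12]$. Now \eqref{disc}, \eqref{smooth} and Lemma \ref{bernstein} give
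\begin{equation}\label{upper}
|P_v'(0)|\ll k^4B.
\end{equation}

\noindent\textbf{Step 4: a lower bound for the derivative.}
Let the $\xi_l$ be independent random variables taking the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Differentiating the weights and then translating $t$, we get
\begin{align*}
P_v'(0)&=\frac12\sum_{i=1}^r\E\int s_i(t)\,(\Delta_{\theta_i}v)\Big(t+\sum_{l\ne i}\xi_l\theta_l\Big)dt\\
&=\frac12\sum_{i=1}^r\E\int s_i\Big(t-\sum_{l\ne i}\xi_l\theta_l\Big)\Delta_{\theta_i}v(t)\,dt.
\end{align*}
By \eqref{invariant} and \eqref{smooth}, the last integral equals $\int s_i\,\Delta_{\theta_i}u_n+O(1)$. Hence $P_v'(0)\gg Y^{19}r$. Comparing this with \eqref{upper} and using $k\le Y$, we obtain the lemma.
\end{proof}

\subsection{Conclusion of the proof}
Let $\eps=1/(20NK^3)$. By Lemmas \ref{entropy} and \ref{gain},
\begin{equation}\label{cost}
\log\frac1{|\Bohr(n,\eps)|}\ll Y^{-6}B\le k^{-6}B.
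\end{equation}
We apply Lemma \ref{local} at the point $t_0$ of Lemma \ref{large} and obtain
$$\log A(n)\ge B-O(k^{-6}B)-\log2\ge\frac9{10}B.$$
Since $\pi/\sqrt{24}>0.64$ and $V(n)$ is large, Lemma \ref{large} gives $\log A(n)\ge\frac12\sqrt{V(n)}$.

Finally, let $\mathcal D$ be a set of $\dim n$ divisors of $n$ with distinct subset sums. The product $\prod_{d\in\mathcal D}(1+\cos2\pi dt)$ is non-negative and has integral $1$. On $\Bohr(n,\eps)$ it is at least $(3/2)^{\dim n}$. So \eqref{cost} gives $\dim n\ll k^{-6}B$, whence $\dim n\le\log A(n)$. This proves Theorem \ref{main}.\qed

\subsection{On the restriction $k\le2^{\delta j}$}
Each block gains a power of $2^j$ in Lemma \ref{seed}, while Lemmas \ref{twosided}--\ref{gain} lose powers of $k$. This is why the number of small primes has to grow like $\log k$. We do not know whether $M_k$ in Corollary \ref{multiple} can be replaced by an integer independent of $k$. The argument also says nothing about flat polynomials of order five.

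\section{Extension of the bound of Konyagin, Maier and Wirsing}\label{improve}
Lemmas \ref{local} and \ref{large} do not use \eqref{hyp}. Together they give a bound for all $n$ in which $\dim n$ takes over the role of $\log n$.

\begin{theorem}\label{dimension}
If $k$ is sufficiently large, then every $n$ of order $k$ satisfies
$$\log A(n)\ge\frac35\sqrt{V(n)}-4k^3\dim n.$$
In particular, $\log A(n)\ge\frac12\sqrt{V(n)}$ if $\log(p_k-p_1)\le2^{k/2}k^{-6}$.
\end{theorem}
\begin{proof}
Let $N,K,\eps$ and $\mathcal D$ be as above. By the maximality of $\mathcal D$, each divisor of $n$ is a combination of elements of $\mathcal D$ with coefficients $0$ and $\pm1$. So $\Bohr(n,\eps)$ contains every $t$ with $\|dt\|\le\eps/N$ for all $d\in\mathcal D$. By the pigeonhole principle these $t$ form a set of measure at least $\lceil N/\eps\rceil^{-\dim n}\ge\exp(-4k^3\dim n)$. The first assertion now follows from Lemmas \ref{local} and \ref{large}.

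Put $X=p_k-p_1$. Each divisor of $n$ can be written as $\sum_{i=0}^kc_ip_1^i$ with integers $0\le c_i\le(X+1)^k$. So the divisors have at most $(2X+3)^{k(k+1)}$ different subset sums, and $\dim n\ll k^2\log X$. Under the stated condition we get $k^3\dim n\ll2^{k/2}/k$. As $V(n)\ge2^k/(k+1)$, the second assertion follows.
\end{proof}

Since $p_k-p_1<n$, this contains Theorem \ref{kmw}. It also allows $p_1$ to be arbitrarily large.

\end{document}
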